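\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[The sharp threshold for an exterior overdetermined problem]{The sharp rigidity threshold for an exterior overdetermined problem with Neumann data prescribed by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded domains in $\R^3$ whose capacitary potential has normal derivative $\Gamma\Hn+\lambda$, where $\Hn$ is the normalised mean curvature of the boundary. This problem is due to Morabito, and Niebel recently proved rigidity results for it under a normalisation of $\lambda$ and of the volume. We show that the boundary condition itself characterises balls if and only if $\Gamma\le0$. For every $\Gamma>0$ and every $\lambda>0$ we construct infinitely many smooth solutions of spherical topology, shaped like long strings of beads. The construction applies to a general class of increasing laws between field strength and curvature, including that of Rayleigh's charged drop. It needs neither a small parameter in the equation nor a variational structure. The main step is an $\ell^1$ estimate which says that the potential of a long string is almost monotone from the tips to the centre.
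\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma,\lambda\in\R$. We ask which bounded domains $\Omega\subset\R^3$, with boundary $\Sigma$ and outer unit normal $\nu$, carry a solution of
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
-\Delta u&=0 &&\text{in }\R^3\setminus\overline\Omega,\\
u&=1 &&\text{on }\Sigma,\\
\partial_\nu u&=\Gamma\Hn+\lambda &&\text{on }\Sigma,\\
u(x)&\to0 &&\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}
As in \cite{Niebel}, we use the convention $\Hn=-H/2$, where $H$ is the sum of the principal curvatures and $H=2$ on the unit sphere. Since $\partial_\nu u=-|\nabla u|$ on $\Sigma$, for $\Gamma\ne0$ the third condition reads
\begin{equation}\label{eq:linear-law}
H=\frac2\Gamma\bigl(\lambda+|\nabla u|\bigr)\qquad\text{on }\Sigma.
\end{equation}

\subsection{Rescaling}

A dilation by the factor $R$ leaves $\Gamma$ unchanged and replaces $\lambda$ by $\lambda/R$. Thus only $\Gamma$ and the sign of $\lambda$ matter. The unit ball is a solution exactly when $\lambda=\Gamma-1$, which is called the spherical compatibility condition.

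\subsection{Literature}

For $\Gamma=0$, Reichel \cite{Reichel} showed by Serrin's method of moving planes \cite{Serrin} that $\Omega$ is a ball. Morabito \cite{Morabito} introduced \eqref{eq:problem} and found non-spherical solutions bifurcating from the ball at $\Gamma=2/(\ell+2)$, $\ell\ge2$. See \cite{DLM} for higher dimensions. In the other direction, Niebel \cite{Niebel} imposed
\begin{equation}\label{eq:normalisation}
\lambda=\Gamma-1,\qquad |\Omega|=|B_1|,
\end{equation}
and proved that $\Omega$ is a ball if $\Gamma\le0$, if $\Gamma=1$, or if $\Gamma>1$ and $\Omega$ is star-shaped. The last two results rest on an inequality of Agostiniani and Mazzieri \cite{AM}. He also proved rigidity for every $\Gamma$ in the planar analogue. Together these results suggest that symmetry breaking might be confined to the window $0<\Gamma<1$.

Our solutions resemble the chains of spheres and small catenoidal necks in Kapouleas' constant mean curvature surfaces \cite{Kapouleas}. The interpretation of the neck size as a force goes back to the balancing formula of \cite{Kapouleas,KKS}. Finite chains held in balance by an ambient curvature were built by Butscher and Mazzeo \cite{BM}. The closest nonlocal results concern Gamow's liquid drop model, where del Pino, Frank and Musso \cite{dPFM} join two spheres at small mass, and del Pino, Musso and Z\'u\~niga \cite{dPMZ} construct closed necklaces at large mass; see also \cite{AdPM}. That model is variational, which \eqref{eq:problem} is not.

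\subsection{Failure of rigidity for every positive parameter}

We determine all $\Gamma$ for which \eqref{eq:problem} forces spherical symmetry.

\begin{theorem}\label{thm:threshold}
Let $\Gamma\in\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every bounded $C^2$ domain in $\R^3$ for which \eqref{eq:problem} is solvable for some $\lambda\in\R$ is a ball.
\item[(b)] $\Gamma\le0$.
\end{enumerate}
\end{theorem}

That (b) implies (a) follows from \cite{Reichel,Niebel}. The converse is new, and holds in the following strong form.

\begin{theorem}\label{thm:linear}
For every $\Gamma>0$ and every $\lambda>0$, problem \eqref{eq:problem} is solvable for infinitely many pairwise non-similar smooth bounded domains whose boundaries are diffeomorphic to $\mathbb S^2$.
\end{theorem}

In view of \eqref{eq:linear-law}, this is the case $p=1$ of our main result.

\begin{theorem}\label{thm:general}
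Let $G\in C^\infty(\R)$ satisfy $G(0)>0$ and
\[
G(t)=G(0)+\kappa t^p+O(t^{p+1})\qquad\text{as }t\to0
\]
for some $\kappa>0$ and some integer $p\ge1$. For every sufficiently large integer $k$ there is a smooth bounded domain $\Omega_k\subset\R^3$, with boundary diffeomorphic to $\mathbb S^2$, whose capacitary potential $u$ satisfies
\begin{equation}\label{eq:law}
H=G(|\nabla u|)\qquad\text{on }\partial\Omega_k.
\end{equation}
The domain $\Omega_k$ is axisymmetric and consists of $k$ beads joined by $k-1$ necks. As $k\to\infty$, the beads converge, uniformly and up to translations, to the ball of radius $2/G(0)$. The neck radii lie between $c(\log k)^{-p}$ and $C(\log k)^{-\alpha p}$, where $c,C,\alpha>0$ do not depend on $k$.
\end{theorem}

\begin{remark}
For $\Gamma>1$ we may take $\lambda=\Gamma-1$. So the problem with the spherical compatibility condition has infinitely many solutions throughout the range in which \cite[Theorem 1.2]{Niebel} proves rigidity, and the two extra hypotheses of that theorem cannot both be dropped. For $0<\Gamma\le1$ and $\lambda>0$ no ball solves \eqref{eq:problem}, and yet infinitely many other domains do. In particular, the rigidity at $(\Gamma,\lambda)=(1,0)$ given by \cite{AM} is destroyed by an arbitrarily small increase of $\lambda$ or of $\Gamma$ and $\lambda$.
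\end{remark}

\begin{remark}
Our domains have large volume and are not star-shaped. We do not settle the problem with both conditions \eqref{eq:normalisation} in the cases left open in \cite{Niebel}.
\end{remark}

\begin{remark}
The law $G(t)=P+\kappa t^2$ describes a conducting liquid drop in equilibrium \cite{FF}. Theorem~\ref{thm:general} gives infinitely many such equilibria for any prescribed surface tension, non-zero electric potential and positive excess pressure.
\end{remark}

Let us explain the proof. In $\R^3$ a long chain of conductors held at potential one carries a small surface field everywhere, because a half-line is not thin at infinity. Hence \eqref{eq:law} is close to the constant mean curvature equation on a long chain, whatever the size of $\kappa$. The radius of a neck is essentially the total axial force on all beads to one side of it, and this force has to be positive. For the quadratic law the force is a Coulomb repulsion, but for \eqref{eq:linear-law} it has no a priori sign. Moreover, it is a sum of about $k$ terms, while the field is only logarithmically small in $k$, so the errors must be summable along the chain.

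In Section~\ref{sec:strings} we therefore introduce chains whose shape has small total variation from bead to bead. Section~\ref{sec:potential} contains pointwise bounds for their potentials, and Section~\ref{sec:monotone} the $\ell^1$ estimate. In Section~\ref{sec:existence} we show that the force is positive and apply Schauder's fixed point theorem.

\section{Strings of beads}\label{sec:strings}

After a dilation we may assume $G(0)=2$. From now on $k$ is large, $c$ and $C$ are positive constants depending only on $G$, and $o(1)$ refers to $k\to\infty$, uniformly in all other data. We set
\[
L:=\log\log k,\qquad \delta:=L^{-2},\qquad a_0:=(\log k)^{-p-1}.
\]
We write $x=(y,z)\in\R^2\times\R$, $r=|y|$ and $e=(0,0,1)$. The profile $(r,z)$ of a surface of revolution has arclength $s$ and angle $\theta$, with $r_s=\sin\theta$ and $z_s=\cos\theta$. Then
\begin{equation}\label{eq:H}
H=\frac{\cos\theta}{r}-\theta_s,\qquad (r\cos\theta)_s=H\,r\,r_s.
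\end{equation}

\subsection{Half-beads}

Let $0\le a\le\delta$, $|b-1|\le\delta$, and let $g\colon[0,\pi/2]\to[-\delta,\delta]$ be $\delta$-Lipschitz. For $\sigma\in[0,\pi/2]$ put $\xi=\sin^2\sigma$. We regard functions of $\sigma$ also as functions of $\xi$, and write $\langle g\rangle=\int_0^1g\dd\xi$. Define
\begin{equation}\label{eq:mu}
\mu:=\frac2{a+b}-2-\langle g\rangle,\qquad h:=g+6\mu\,\xi(1-\xi),
\end{equation}
and
\[
r^2:=a^2(1-\xi)+b^2\xi,\qquad \Phi:=a+\frac{b^2-a^2}2\int_0^\xi(2+h).
\]
For $h$ constant this is the classical parametrisation of Delaunay's unduloids; compare \cite{AdPM}. Since $\langle2+h\rangle=2/(a+b)$, we have $\Phi=\Phi_0+\xi(1-\xi)E$, where
\[
\Phi_0:=a(1-\xi)+b\xi,\qquad
E:=\frac{b^2-a^2}2\Bigl(\frac1\xi\int_0^\xi h-\frac1{1-\xi}\int_\xi^1h\Bigr)=O(\delta).
\]
As $r^2-\Phi_0^2=\xi(1-\xi)(b-a)^2$, it follows that
\[
r^2-\Phi^2=\xi(1-\xi)m^2,\qquad m:=\sqrt{(b-a)^2-E(\Phi+\Phi_0)}=1+O(\delta).
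\]
The \emph{half-bead} with data $(a,b,g)$ is the profile $\sigma\mapsto(r,\zeta)$ given by
\begin{equation}\label{eq:halfbead}
re^{i\theta}=\Phi+im\sin\sigma\cos\sigma,\qquad
\frac{\mathrm ds}{\mathrm d\sigma}=\frac{b^2-a^2}m,\qquad
\zeta(\sigma)=\int_0^\sigma\cos\theta\dd s.
\end{equation}
One checks that $r_s=\sin\theta$. The radius increases from $a$ to $b$, and \eqref{eq:H} gives $H=2+h$. We have $\theta=0$ at $\sigma=\pi/2$, and also at $\sigma=0$ if $a>0$. If $a=0$, the profile meets the axis orthogonally.

\begin{lemma}\label{lem:halfbead}
\emph{(i)} We have $(r,\zeta)=(\sin\sigma,1-\cos\sigma)+o(1)$ and $cr\le\cos\theta\le C(r+a/r)$. If $a>0$, then $\zeta\le C\bigl(a\log(2r/a)+r^2\bigr)$.

\emph{(ii)} Let $(\tilde a,\tilde b,\tilde g)$ be a second triple, with $\max\{a,\tilde a\}\ge a_0$, and let $d=|a-\tilde a|+|b-\tilde b|+\|g-\tilde g\|_\infty$. Then, for each $\sigma$,
\[
|r-\tilde r|+|h-\tilde h|\le Cd,\qquad
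|\theta-\tilde\theta|\le\frac{Cd}{\max\{r,\tilde r\}},\qquad
|\zeta-\tilde\zeta|\le CLd.
\]
\end{lemma}

\begin{proof}
(i) The radius $r$ is comparable to $a+\sigma$, and $\Phi$ is comparable to $a+\sigma^2$. This gives the bounds on $\cos\theta=\Phi/r$, and the bound on $\zeta$ follows by integration. As $\delta\to0$ we have $\cos\theta\to\sin\sigma$ for $\sigma>0$, and dominated convergence gives the first claim.

(ii) The quantities $r,h,\Phi,E,m$ are Lipschitz functions of the data, uniformly in $\sigma$. Hence $|re^{i\theta}-\tilde re^{i\tilde\theta}|\le Cd$, which gives the bound on the angles. Finally, $\int_0^{\pi/2}(a_0+\sigma)^{-1}\dd\sigma\le CL$.
\end{proof}

\subsection{Strings}

Put $t_j=j\pi/2$. For $\rho=(\rho_0,\dots,\rho_{2k})$ and $g\in C([0,k\pi])$ define
\[
d_j:=|\rho_{j+1}-\rho_{j-1}|+\max_{0\le t\le\pi/2}|g(t_j-t)-g(t_j+t)|,\qquad 1\le j\le2k-1.
\]
Let $\K$ be the set of all $(\rho,g)$ such that
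\begin{enumerate}
\item[(K1)] $\rho_0=0$, $\rho_{2k-j}=\rho_j$ and $g(k\pi-t)=g(t)$;
\item[(K2)] $|\rho_j-1|\le\delta$ for odd $j$, and $a_0\le\rho_j\le\delta$ for even $j\ne0,2k$;
\item[(K3)] $|g|\le\delta$ and $g$ is $\delta$-Lipschitz;
\item[(K4)] $\sum_jd_j\le\delta$.
\end{enumerate}
This is a non-empty compact convex subset of $\R^{2k+1}\times C([0,k\pi])$.

On $[t_{j-1},t_j]$ let $\sigma=\dist(t,\pi\mathbb Z)$. Take the half-bead determined by $g$ and the radii $\rho_{j-1},\rho_j$, and reflect it if $j$ is even. Joining these $2k$ pieces gives a profile $X(t)=(r(t),z(t))$ with $z(0)=0$ and $z$ strictly increasing. It bounds a domain $\Omega=\{r<R(z)\}$, which we call a \emph{string}. The correction in \eqref{eq:mu} vanishes at the junctions, so $H$ is Lipschitz on $\Sigma=\partial\Omega$.

Set $z_j=z(t_j)$, so that $z_j-z_{j-1}=1+o(1)$. The string is symmetric about the plane $z=z_k$. It has necks at the heights $z_j$ with $j$ even, $0<j<2k$, and it contains the balls $B(p_i,1/2)$, where $p_i=z_{2i-1}e$. We call $\{z_1\le z\le z_{2k-1}\}$ the \emph{middle part} of $\R^3$. We put $\varpi=\min\{r,1\}$ there, and $\varpi=1$ elsewhere.

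\begin{lemma}\label{lem:geometry}
There are constants $c_1,r_0>0$ such that every string has the following properties.

\emph{(i)} For $x\in\Sigma$, the set $\Sigma\cap B(x,c_1\varpi(x)^2)$ is a graph which, rescaled to unit size, is uniformly bounded in $C^{2,1/2}$. If $x$ lies in the middle part and has radius $r$, then at all heights within $c_1r^2$ of $x$ we have
\[
r/2\le R\le2r,\qquad |R'|\le Cr^{-1},\qquad |R''|\le Cr^{-4},\qquad |R'''|\le Cr^{-7}.
\]

\emph{(ii)} For $n\in\{2,14\}$, each neck region
\[
N_j:=\{r<r_0,\ z_{j-1}<z<z_{j+1}\}\setminus\overline\Omega,\qquad j\text{ even},\quad 0<j<2k,
\]
carries a harmonic function $\mathcal B_n$ with $cr^n\le\mathcal B_n\le Cr^n$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:H} we have $|\theta_s|\le C/r$ and $|\theta_{ss}|\le C/r^2$. Since $z_s\ge cr$, the slab of heights within $c_1r^2$ of $x$ meets the profile in a single arc of length at most $Cc_1r$, along which $\theta$ changes by at most $Cc_1$. This gives the graph property away from the two tips. The bounds on $R$ follow from $R'=\tan\theta$, $R''=\theta_s/\cos^3\theta$ and $\cos\theta\ge cr$. Near a tip, $\Sigma$ is a graph over a fixed disc with bounded curvatures and Lipschitz mean curvature, and Schauder's estimate applies.

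(ii) Let $a=\rho_j$ and $\zeta=z-z_j$. Let $Y_n(r,\zeta)$ be the axisymmetric homogeneous harmonic polynomial with $Y_n(r,0)=r^n$. Choose $\vartheta>0$ such that $Y_n\ge r^n/2$ for $|\zeta|\le\vartheta r$. By Lemma~\ref{lem:halfbead}(i), if $r_0$ is small, every point of $N_j$ satisfies $|\zeta|\le\vartheta r$ or $r+|\zeta|\le Ca$. Moreover $r\ge a$ in $N_j$. Hence $\mathcal B_n=Y_n+Ka^n$ works for a large constant $K$.
\end{proof}

We measure the local failure of periodicity by
\[
\eps(z):=L\sum_jd_j\sech(z-z_j).
\]
By (K4),
\begin{equation}\label{eq:eps}
\sup\eps+\int_\R\eps\dd z+\sum_j\eps(z_j)\le\frac CL,\qquad |\eps'|+|\eps''|\le C\eps.
\end{equation}
In particular, the values of $\eps$ at a bounded distance from each other are comparable.

The data of the $j$-th and $(j+1)$-th half-beads are at distance $d_j$. By Lemma~\ref{lem:halfbead}(ii), the lengths of these half-beads differ by at most $C\eps(z_j)$. Consider the step function equal to $2(z_j-z_{j-1})$ on $(z_{j-1},z_j)$, extended by constants to $\R$. Let $\tau$ be its convolution with a fixed even mollifier. Then $\tau=2+o(1)$, and the same lemma gives
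\begin{equation}\label{eq:tau}
|\tau'|+|\tau''|\le C\eps,\qquad
\bigl|X(t+\pi)-X(t)-(0,\tau(z(t)))\bigr|\le C\eps(z(t))
\end{equation}
for $0\le t\le(k-1)\pi$.

\section{The capacitary potential of a string}\label{sec:potential}

Let $u$ be the capacitary potential of a string $\Omega$. We set
\[
v:=1-u,\qquad q:=|\nabla u|\big|_\Sigma,\qquad \Lambda:=\max_\Sigma q,
\]
extend $v$ by zero to $\Omega$, and write $q(t)$ for the value of $q$ at $X(t)$. The function $v$ is subharmonic in $\R^3$. It is $\Lambda$-Lipschitz by the maximum principle for $|\nabla u|$, and
\begin{equation}\label{eq:layer}
1-v(x)=\frac1{4\pi}\int_\Sigma\frac{q(x')}{|x-x'|}\dd S(x').
\end{equation}
Let $P_j=(3,0,z_j)$.

\begin{lemma}\label{lem:potential}
Every string satisfies the following estimates.
\begin{enumerate}
\item[(i)] $|D^2v|\le C\Lambda$ outside $\overline\Omega$, and $|D^3v|\le C\Lambda r^{-3}$ for $r\ge2$.
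\item[(ii)] $v+|\nabla v|+|D^2v|\le C\Lambda r^{10}$ outside $\overline\Omega$ in the middle part.
\item[(iii)] $\Lambda\le C\max_{0\le j\le k}v(P_j)$.
\item[(iv)] $c(\log k)^{-1}\le\Lambda\le C(\log k)^{-\alpha}$ for an absolute constant $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset\overline\Omega$ be the segment joining the two tips. Put $Z=\{\dist(\cdot,I)\le3\}$ and $M=\max_Zv$, so that $M\le3\Lambda$. Comparison with $CM\mathcal B_{14}$ in each neck region gives $v\le CM\varpi^{14}$ in $Z$. We apply the interior and boundary Schauder estimates \cite[Chapter 6]{GT} in balls of radius $c\varpi^2$, as Lemma~\ref{lem:geometry}(i) permits. This yields
\[
|\nabla v|+|D^2v|\le CM\varpi^{10}\qquad\text{in }\{\dist(\cdot,I)\le2\}\setminus\overline\Omega.
\]
In particular $\Lambda\le CM$. For $\dist(x,I)\ge2$, differentiating \eqref{eq:layer} and summing over the beads gives $|D^nv(x)|\le C\Lambda\dist(x,I)^{-n}$ for $n=2,3$. This proves (i) and (ii). The maximum $M$ is attained on $\partial Z$, so (iii) follows from Harnack's inequality and the symmetries of $\Omega$.

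Evaluating \eqref{eq:layer} at $p_1$ gives $1\le C\Lambda\log k$. For the upper bound in (iv) we use the iteration behind Wiener's criterion. Fix $x_0\in I$ and $4\le\varrho\le k/4$. The number of indices $i$ with $\varrho\le|p_i-x_0|\le2\varrho$ lies between $\varrho/4$ and $2\varrho$. Summing over these indices, define
\[
U(x):=\sum_i\min\{2,|x-p_i|^{-1}\}.
\]
Then $U\le C\log\varrho$ everywhere, $U\ge1/12$ in $B(x_0,\varrho)$, and $U\le1/24$ on $\partial B(x_0,50\varrho)$. Moreover, $U$ is harmonic outside the balls $B(p_i,1/2)$, on which $v=0$. The maximum principle gives
\[
v\le\Bigl(1-\frac{U-1/24}{C\log\varrho}\Bigr)\sup_{B(x_0,50\varrho)}v\qquad\text{in }B(x_0,50\varrho).
\]
Hence $\sup_{B(x_0,\varrho)}v\le(1-c/\log\varrho)\sup_{B(x_0,50\varrho)}v$. We iterate over $\varrho=50^n\le k/4$ and use $v\le1$. This gives $M\le C(\log k)^{-\alpha}$.
\end{proof}

\section{Almost monotonicity along the string}\label{sec:monotone}

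Write $V_j(y)=v(y,z_j)$ and $a^\pm=\max\{\pm a,0\}$. For $1\le j\le k$ define
\[
\omega_j^\pm:=\sup_{y\in\R^2}e^{-|y|/4}\bigl(V_{j-1}(y)-V_{j+1}(y)\bigr)^\pm.
\]
The next proposition says that, up to errors whose sum is $o(\Lambda)$, the potential $v$ decreases from bead to bead as one moves from a tip to the centre.

\begin{proposition}\label{prop:l1}
Every string satisfies
\[
\sum_{j=1}^k\omega_j^-\le\frac{C\Lambda}L,\qquad \sum_{j=1}^k\omega_j^+\le C\Lambda.
\]
\end{proposition}

\begin{proof}
We use a centred difference quotient over one local period:
\[
w(x):=W(x,\tau(z)),\qquad W(x,\tau):=\frac{v(x-\tau e/2)-v(x+\tau e/2)}{\tau}.
\]
Let $x_\pm=x\pm\tau(z)e/2$, and let $\mathcal O$ be the open set where $x_+$ and $x_-$ both lie outside $\overline\Omega$. In $\mathcal O$,
\[
\Delta w=\tau''\,\partial_\tau W+2\tau'\,\partial_z\partial_\tau W+(\tau')^2\,\partial_\tau^2W.
\]
For $r\le2$ these three derivatives of $W$ are bounded by $C\Lambda$, by Lemma~\ref{lem:potential}(i). For $r\ge2$ we have
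\[
W=-\int_{-1/2}^{1/2}v_z(x+t\tau e)\dd t,\qquad
\partial_\tau W=-\int_{-1/2}^{1/2}t\,\bigl(v_{zz}(x+t\tau e)-v_{zz}(x)\bigr)\dd t.
\]
So all three are controlled by $v_{zzz}$, and hence by $C\Lambda r^{-3}$. This gain of one derivative is the reason for centring the quotient. By \eqref{eq:tau},
\begin{equation}\label{eq:source}
|\Delta w|\le C\Lambda\,\eps(z)(1+r)^{-3}\qquad\text{in }\mathcal O.
\end{equation}

Put $\eps_-=\eps$ and $\eps_+=\eps+\sech z$. We claim that
\begin{equation}\label{eq:outside}
\pm w\le C\Lambda\,\eps_\pm(z)\qquad\text{in }\{z\le z_k\}\setminus\mathcal O.
\end{equation}
If $x_-\in\overline\Omega$, then $\dist(x_+,\Omega)\le C\eps(z)$ by \eqref{eq:tau}, so $-C\Lambda\eps\le w\le0$. If $x_+\in\overline\Omega$ and $z\ge3$, the same argument gives $0\le w\le C\Lambda\eps$. If $x_+\in\overline\Omega$ and $z<3$, then $|z|\le3$ and $0\le w\le\Lambda$. This proves \eqref{eq:outside}.

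Fix one of the two signs. Let $\chi(r)$ be a smooth cut-off function equal to one for $r\le2$ and to zero for $r\ge3$. For a large constant $K$ define
\[
f:=\bigl(\pm w-K\Lambda\,\eps_\pm(z)\chi(r)\bigr)^+\quad\text{for }z\le z_k,\qquad f:=0\quad\text{for }z>z_k.
\]
By symmetry $w=0$ on the plane $z=z_k$, so $f$ is continuous. It tends to zero at infinity, and it vanishes outside $\mathcal O$ by \eqref{eq:outside}. On $\{f>0\}$, \eqref{eq:eps} and \eqref{eq:source} give
\[
\Delta f\ge-S,\qquad S:=C\Lambda\,\eps_\pm(z)(1+r)^{-3}.
\]
Note that $\int_{\R^3}S\le C\Lambda J$, where $J:=\int_\R\eps_\pm\dd z$.

Let $\mathcal N=(4\pi|x|)^{-1}$. The function $f-\mathcal N*S$ is subharmonic on $\{f>0\}$. At the zeros of $f$ it satisfies the sub-mean value inequality because $f\ge0$. Thus it is subharmonic in $\R^3$ and tends to zero at infinity. By the Riesz representation theorem,
\[
0\le f=\mathcal N*S-\mathcal N*\mathfrak m,\qquad \mathfrak m:=\Delta f+S\ge0.
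\]
We average over the sphere $|x|=\varrho$, multiply by $\varrho$, and let $\varrho\to\infty$. This gives
\begin{equation}\label{eq:mass}
\mathfrak m(\R^3)\le\int_{\R^3}S\le C\Lambda J.
\end{equation}

We now bound $f$ by $\mathfrak m$. For $1\le j\le k$ choose $i$ with $|p_i-z_je|\le2$, and put $o_j=p_i-e$. The ball $B(o_j,1/4)$ is disjoint from $\mathcal O$, so $f$ vanishes there. For $\varrho\ge1$, Jensen's formula shows that the mean of $f$ over $\partial B(o_j,2\varrho)$ equals
\[
\int_{1/4}^{2\varrho}\frac{(\Delta f)(B(o_j,t))}{4\pi t^2}\dd t\le C\,\mathfrak m\bigl(B(o_j,2\varrho)\bigr).
\]
Let $S_j$ be the supremum of $S$ over $B(o_j,2\varrho)$. Then $f+S_j|x-o_j|^2$ is non-negative and subharmonic in that ball, and Poisson's formula gives
\[
\sup_{B(o_j,\varrho)}f\le C\,\mathfrak m\bigl(B(o_j,2\varrho)\bigr)+C\varrho^2S_j.
\]
Each point lies in at most $C\varrho$ of the balls $B(o_j,2\varrho)$, and $\sum_jS_j\le C\varrho\Lambda J$. With \eqref{eq:mass} we obtain $\sum_j\sup_{B(o_j,\varrho)}f\le C\varrho^3\Lambda J$. Multiplying by $e^{-\varrho/4}$ and summing over integers $\varrho$ gives
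\[
\sum_{j=1}^k\sup_ye^{-|y|/4}f(y,z_j)\le C\Lambda J.
\]
Finally, $z_j\pm\tau(z_j)/2=z_{j\pm1}+O(\eps(z_j))$, so that
\[
V_{j-1}-V_{j+1}=\tau(z_j)\,w(\cdot,z_j)+O\bigl(\Lambda\eps(z_j)\bigr).
\]
Hence $\sum_j\omega_j^\pm\le C\Lambda J$. Since $J\le C/L$ for the minus sign and $J\le C$ for the plus sign, the proof is complete.
\end{proof}

We transfer this estimate to the surface field by a reflection argument.

\begin{lemma}\label{lem:reflection}
For $10\le j\le k-1$ put $\eta_j^\pm:=\omega_{j-1}^\pm+\omega_{j+1}^\pm+\Lambda\eps(z_j)$. Then
\[
-C\eta_j^-\le q(t_j-t)-q(t_j+t)\le C\eta_j^+\qquad\text{for }0\le t\le\pi/2.
\]
\end{lemma}

\begin{proof}
We prove the lower bound. The upper bound follows by exchanging the string with its mirror image. Write $\eps=\eps(z_j)$ and $\eta=\eta_j^-$. A star denotes reflection in the plane $z=z_j$, so that $v^*(y,z)=v(y,2z_j-z)$. The profile of $\Omega^*$ is parametrised by $X^*(t)=\bigl(r(2t_j-t),2z_j-z(2t_j-t)\bigr)$. On $[t_{j-3},t_{j+3}]$, Lemma~\ref{lem:halfbead}(ii) gives
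\begin{equation}\label{eq:close}
|X-X^*|+|H-H^*|\le C\eps,\qquad |\theta-\theta^*|\le C\eps/r.
\end{equation}

\smallskip
\noindent\emph{Step 1: comparison of the potentials.} Let $D=\{z_{j-2}<z<z_j\}\setminus\overline\Omega$. We claim that
\begin{equation}\label{eq:step1}
v^*-v\le C\eta\,r^2\qquad\text{in }D\cap\{r\le3\}.
\end{equation}
The function $v^*-v$ is bounded and subharmonic in $D$, and it vanishes on the plane $z=z_j$. On the plane $z=z_{j-2}$ it equals $V_{j+2}-V_{j-2}+O(\Lambda\eps)$, and so it is at most $C\eta e^{r/4}$. On $\Sigma\cap\overline D$ it equals $v^*$, and
\begin{equation}\label{eq:onSigma}
v^*\le C\Lambda\eps\,r^2\qquad\text{on }\Sigma\cap\overline D.
\end{equation}
Indeed, for $r\le\eps$ this follows from the bound on $v^*$ in Lemma~\ref{lem:potential}(ii). For $r>\eps$ it follows from the gradient bound there, because the point is within $C\eps$ of $\Omega^*$.

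Let $I_0$ be the modified Bessel function. The function $I_0(r/2)\cos((z-z_j)/2)$ is harmonic and at least $ce^{r/4}$ in $D$. The maximum principle therefore gives $v^*-v\le C\eta$ in $D\cap\{r\le3\}$. This proves \eqref{eq:step1} for $r\ge r_0$. For $r<r_0$ we use \eqref{eq:onSigma} and compare with $C\eta\mathcal B_2$ in the part of each neck region that lies in $D$.

\smallskip
\noindent\emph{Step 2: comparison of the fields.} Let $0<t\le\pi/2$, and let $x_0\in\Sigma$ be a point with parameter $t_j-t$ and radius $r_1$. Let $c_2>0$ be a small constant. If $\eps\ge c_2r_1^8$, then Lemma~\ref{lem:potential}(ii) and \eqref{eq:close} give
\[
q(t_j+t)\le C\Lambda(r_1+\eps)^{10}\le C\Lambda\eps,
\]
and there is nothing more to prove. So assume $\eps<c_2r_1^8$, and work in the ball $B=B(x_0,c_1r_1^2/8)$.

Put $\psi(z)=R^*(z)-R(z)$. By \eqref{eq:H} and \eqref{eq:close} we have $|\theta_s-\theta_s^*|\le C\eps r_1^{-2}$ at corresponding points. Hence $R'=\tan\theta$ and $R''=\theta_s/\cos^3\theta$ differ from their starred counterparts by at most $C\eps r_1^{-6}$ at such points. The heights of these points differ by at most $C\eps$, so Lemma~\ref{lem:geometry}(i) gives
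\[
|\psi|+|\psi'|+|\psi''|\le C\eps r_1^{-7}\le Cc_2r_1\qquad\text{in }B.
\]
Define $\tilde v(r,z):=v^*(r+\psi(z),z)$. This function vanishes on $\Sigma\cap B$. It equals $v$ on the plane $z=z_j$, because $\psi(z_j)=0$. In $B\setminus\overline\Omega$,
\[
\Delta\tilde v=\Bigl(\frac1r-\frac1{r+\psi}+\psi''\Bigr)v_r^*+2\psi'v_{rz}^*+(\psi')^2v_{rr}^*.
\]
Thus Lemma~\ref{lem:potential}(ii) gives $|\Delta\tilde v|\le C\Lambda\eps$ and $|\tilde v-v^*|\le C\Lambda\eps r_1^2$. By \eqref{eq:step1}, $\tilde v-v\le C\eta r_1^2$ in $B\cap D$.

By Lemma~\ref{lem:geometry}(i) there is a ball $B(x_1,\varrho)\subset\Omega$ touching $\Sigma$ at $x_0$, with $\varrho=cr_1^2$ and $B(x_1,2\varrho)\subset B$. Let $\beta=1-\varrho^2|x-x_1|^{-2}$. In $D\cap B(x_1,2\varrho)$ we have $\beta\ge0$ and $\Delta\beta\le-1/(8\varrho^2)$, and $\beta=3/4$ on the outer sphere. The maximum principle gives $\tilde v-v\le C\eta r_1^2\beta$ in this set. Both sides vanish at $x_0$, so
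\[
|\nabla\tilde v(x_0)|-q(t_j-t)\le C\eta r_1^2\,|\nabla\beta(x_0)|\le C\eta.
\]
By the chain rule, $|\nabla\tilde v(x_0)|$ differs by at most $C\Lambda\eps$ from the value of $|\nabla v^*|$ on $\Sigma^*$ at the height of $x_0$. The corresponding point of the profile is joined to $X^*(t_j-t)$ by an arc of length at most $C\eps/r_1$. By Lemma~\ref{lem:potential}(ii) once more, $|\nabla\tilde v(x_0)|=q(t_j+t)+O(\Lambda\eps)$. The lower bound follows.
\end{proof}

\section{Non-spherical solutions in the regime \texorpdfstring{$\Gamma>0$}{Gamma > 0}}\label{sec:existence}

For a string $\Omega$ we define
\[
\hat g(t):=G(q(t))-2,\qquad F_j:=\int_0^{t_j}\hat g\,r\,r'\dd t.
\]
Up to a constant factor, $F_j$ is the axial force exerted by the field on the part of $\Sigma$ below the plane $z=z_j$. By symmetry, $F_{2k-j}=F_j$. By \eqref{eq:H}, a string with $H=2+\hat g$ must satisfy $\rho_j-\rho_j^2=F_j$. So we need $F_j>0$ at every neck.

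\begin{proposition}\label{prop:force}
For large $k$, every string has the following properties.
\begin{enumerate}
\item[(i)] The supremum norm and the Lipschitz constant of $\hat g$ are at most $C\Lambda^p$.
\item[(ii)] $\displaystyle\sum_{j=1}^{2k-1}\Bigl(|F_{j+1}-F_{j-1}|+\max_{0\le t\le\pi/2}|\hat g(t_j-t)-\hat g(t_j+t)|\Bigr)\le C\Lambda^p$.
\item[(iii)] $|F_j|\le C\Lambda^p$ for all $j$, and $F_j\ge c\Lambda^p$ for all even $j\ne0,2k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:potential}(iv) we have $\Lambda=o(1)$, and hence $0\le G'\le C\Lambda^{p-1}$ on $[0,\Lambda]$. So (i) follows from Lemma~\ref{lem:potential}(i).

Put $A_j=|\rho_j^2-\rho_{j-1}^2|/2$, so that $A_j=1/2+o(1)$ and $|A_{j+1}-A_j|\le Cd_j$. Since $r\,r'=A_j\sin2t$ on $[t_{j-1},t_j]$, we have
\begin{equation}\label{eq:increment}
F_{j+1}-F_{j-1}=(-1)^{j+1}A_j\int_0^{\pi/2}\bigl(\hat g(t_j-t)-\hat g(t_j+t)\bigr)\sin2t\dd t+O(\Lambda^pd_j).
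\end{equation}
For $10\le j\le k-1$ we estimate the terms in (ii) by Lemma~\ref{lem:reflection}, and we sum them using Proposition~\ref{prop:l1} and \eqref{eq:eps}. For $j<10$ we use (i). The term $j=k$ vanishes, and the remaining terms follow by symmetry. This proves (ii), and with it the first claim in (iii).

For odd $j$ with $11\le j\le k-1$, Lemma~\ref{lem:reflection} and \eqref{eq:increment} give
\[
F_{j+1}-F_{j-1}\ge-C\Lambda^{p-1}\eta_j^--C\Lambda^pd_j.
\]
By Proposition~\ref{prop:l1}, these losses add up to at most $C\Lambda^p/L=o(\Lambda^p)$. It therefore suffices to prove $F_j\ge c\Lambda^p$ for $j=2,4,\dots,10$. For this we take any sequence of strings with $k\to\infty$. We show that $\Lambda^{-p}F_j$ has a positive limit along a subsequence, for each of these $j$.

The strings converge locally to the chain of tangent balls
\[
T:=\bigcup_{i\ge1}\overline B\bigl((2i-1)e,1\bigr),
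\]
and $z_j\to j$. Along a subsequence, the $1$-Lipschitz functions $v/\Lambda$ converge locally uniformly to a function $v_\infty\ge0$ which vanishes on $T$ and is harmonic outside $T$. Proposition~\ref{prop:l1} gives
\begin{equation}\label{eq:limit-monotone}
v_\infty(y,j-1)\ge v_\infty(y,j+1)\qquad\text{for all }y\in\R^2,\ j\ge1.
\end{equation}
Together with Lemma~\ref{lem:potential}(iii), it also gives
\[
c\Lambda\le\max_{0\le j\le k}v(P_j)\le\max\{v(P_0),v(P_1)\}+C\Lambda/L.
\]
Hence $v_\infty\not\equiv0$, and so $v_\infty>0$ in the connected set $\R^3\setminus T$.

For odd $j$, consider
\[
\phi_j(y,z):=v_\infty(y,z)-v_\infty(y,2j-z)\qquad\text{in }\{j-1<z<j\}\setminus T.
\]
This function is bounded and harmonic. It vanishes on the hemisphere and on the plane $z=j$, and it is non-negative on the plane $z=j-1$ by \eqref{eq:limit-monotone}. Thus $\phi_j\ge0$. Consequently $|\nabla v_\infty|$ is at least as large at each point of the open lower hemisphere, other than its pole, as at the mirror point.

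For $j=1$ this inequality is strict. Otherwise Hopf's lemma would give $\phi_1\equiv0$. By analytic continuation, $v_\infty$ would then vanish on $\partial B(-e,1)$, the mirror image of the second sphere. This contradicts $v_\infty>0$ outside $T$.

For fixed $t\notin\pi\mathbb Z$, Lemmas~\ref{lem:geometry}(i) and \ref{lem:potential}(i) show that $q(t)/\Lambda$ converges to the value $q_\infty(t)$ of $|\nabla v_\infty|$ at the limit of $X(t)$. By \eqref{eq:increment} and dominated convergence, for odd $j$,
\[
\Lambda^{-p}(F_{j+1}-F_{j-1})\to\frac\kappa2\int_0^{\pi/2}\bigl(q_\infty(t_j-t)^p-q_\infty(t_j+t)^p\bigr)\sin2t\dd t.
\]
The limit is non-negative, and it is positive for $j=1$. Since $F_0=0$, this completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given $(\rho,g)\in\K$, form the associated string, and define $\hat g$ and $F_j$ as above. Let $\hat\rho_j$ be the solution of
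\[
\hat\rho_j-\hat\rho_j^2=F_j
\]
that is close to $0$ if $j$ is even, and close to $1$ if $j$ is odd. Both roots are Lipschitz functions of $F_j$ near zero. By Lemma~\ref{lem:potential}(iv), for large $k$,
\[
a_0\le c\Lambda^p\qquad\text{and}\qquad C\Lambda^p\le\delta,
\]
for any fixed constants $c$ and $C$. Hence Proposition~\ref{prop:force} shows that $(\hat\rho,\hat g)$ satisfies (K1)--(K4).

The map $(\rho,g)\mapsto(\hat\rho,\hat g)$ is continuous on $\K$. Indeed, if the data converge, then the profiles converge uniformly by Lemma~\ref{lem:halfbead}(ii). The potentials then converge uniformly by the maximum principle. For fixed $k$ the boundaries are uniformly $C^{2,1/2}$ and the Hessians of the potentials are uniformly bounded, so the fields $q(t)$ converge as well. By Schauder's theorem \cite[Theorem 11.1]{GT}, the map has a fixed point $(\rho,g)\in\K$.

Consider any half-bead of the corresponding string, with data $(a,b,g)$. The fixed point equations at its two ends give
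\[
(b-b^2)-(a-a^2)=\frac{b^2-a^2}2\,\langle g\rangle,
\qquad\text{that is,}\qquad \frac2{a+b}-2=\langle g\rangle.
\]
Thus $\mu=0$ in \eqref{eq:mu}, and $H=2+g=G(q)$ on all of $\Sigma$.

If $\Sigma\in C^{n,1/2}$ with $n\ge2$, then $q=-\partial_\nu u\in C^{n-1,1/2}$, and the mean curvature equation gives $\Sigma\in C^{n+1,1/2}$. Hence $\Sigma$ is smooth. The description of the beads follows from Lemma~\ref{lem:halfbead}(i). By Proposition~\ref{prop:force}(iii) all neck radii are comparable to $\Lambda^p$, and Lemma~\ref{lem:potential}(iv) gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Theorem~\ref{thm:general} with $G(t)=2(\lambda+t)/\Gamma$. Domains with different numbers of beads are not similar.
\end{proof}

\section{Rigidity in the regime \texorpdfstring{$\Gamma\le0$}{Gamma <= 0}}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $\Gamma>0$, then (a) fails by Theorem~\ref{thm:linear}. Let $\Gamma\le0$, and let $\Omega$ solve \eqref{eq:problem}. At a point of $\Sigma$ farthest from the origin we have $H>0$, and $\partial_\nu u<0$ by Hopf's lemma. Hence
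\[
\lambda=\partial_\nu u+\Gamma H/2<0,
\]
and after a dilation we may assume $\lambda=\Gamma-1$.

For $\Gamma\le0$ and $\lambda=\Gamma-1$, it is proved in \cite[Section 4]{Niebel} that $\R^3\setminus\overline\Omega$ is connected and that $\Omega$ is a ball. The case $\Gamma=0$ rests on \cite[Theorem 1]{Reichel}. The volume constraint assumed in \cite{Niebel} is used there only after the ball has been obtained, to determine its radius. Thus (a) holds.
\end{proof}

\end{document}
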